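# Elementary 2-topoi via classifiers of relations and a Lawvere–Tierney theorem for stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite list of first-order axioms for 2-topoi that holds in every Grothendieck 2-topos in the sense of Street. Besides finite limits and stable images there is a single axiom, which categorifies the existence of power objects. No duality involution, cores, exponentials or colimits are assumed. We prove that every model is a cartesian closed Heyting 2-pretopos with enough 2-classifiers. We then prove a Lawvere–Tierney theorem: the left exact reflective sub-2-categories of a model correspond to closure operators, and they are again models. We deduce that the Grothendieck 2-topoi are exactly the locally small models with small coproducts and a generating set. Finally, we show that classifiers of discrete opfibrations cannot replace our axiom, since they detect neither exactness nor sub-2-topoi.

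## 1. Introduction

Grothendieck 2-topoi were introduced by Street in [14, 15], as the 2-categories of stacks of categories on a 2-dimensional site. Weber proposed an elementary counterpart in [16]. It asks for finite limits, exponentials, a duality involution and a 2-classifier, that is, a classifier of discrete opfibrations. Mesiti [9] built a 2-classifier in strict stacks on a subcanonical ordinary site, with the aim of showing that Grothendieck 2-topoi are elementary, and left open what the other axioms ought to be. Helfer [3, 4] developed the theory under axioms on cores, and he too treats the definition as provisional.

Neither a duality nor well-behaved cores can be expected once the site has non-invertible 2-cells, as examples of Abellán and Martini [1] show. Those authors characterize $(\infty,2)$-topoi through classifiers of fibrations. Their theorem assumes presentability, so it is not elementary. It also describes the localizations that preserve oriented pullbacks, rather than the left exact ones.

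In dimension 1, three theorems justify the axioms of Lawvere and Tierney (see [6]). Exactness follows from the axioms, by work of Mikkelsen [10] and Paré [11]. Subtopoi correspond to closure operators and are again topoi. And the locally small models with coproducts and generators are the Grothendieck topoi. In this paper, we give finitely many first-order axioms on a 2-category and prove all three theorems for them, in the full generality of Street's 2-topoi.

We start from the definition of a topos by finite limits and power objects. A power object classifies subobjects of $A\times Y$. We replace these by discrete morphisms $E\to A\times Y$ that vary covariantly in $Y$, which we call *relations*. An *elementary 2-topos* (Definition 2.10) is a 2-category with finite limits and stable images in which, for every $A$, the relations of any bounded size have a classifier. For $A=1$ this is a 2-classifier. The bounds are morphisms of the 2-category itself and involve no inaccessible cardinals. For instance, finite categories form a model.

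We first prove that every elementary 2-topos interprets first-order logic, is exact, has disjoint stable finite coproducts, is cartesian closed and has enough 2-classifiers (Theorem 3.8). Even the effectivity of covers is deduced rather than assumed.

We then prove the Lawvere–Tierney theorem (Theorem 4.5). For every closure operator on fully faithful subobjects, the sheaves are reflective, the reflector is left exact, and the sheaves form an elementary 2-topos. Every left exact reflective sub-2-category arises from exactly one closure operator. The main difficulty is that a fully faithful subobject need not be a discrete fibration or opfibration, and its inclusion need not be exponentiable. So the usual object of dense truth values is not available. We instead exhibit the associated stack as a retract of a closed subobject of a classifier.

Applying this to prestacks, we find that every Grothendieck 2-topos is elementary. Conversely, a locally small elementary 2-topos with small coproducts and a generating set is a Grothendieck 2-topos (Theorem 5.4).

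Finally, we show that the passage from $A=1$ to arbitrary $A$ is needed (Theorem 6.1). A proper sub-2-topos can contain the classifiers of all discrete opfibrations and fibrations. Moreover, a cartesian closed 2-category with all these classifiers, stable images, coproducts and generators can fail to be exact.

Several ideas come from earlier work. Objects classifying two-sided discrete fibrations go back to Street's cosmoi [13], and appear also in [16] and [1]. Our relations are more general, and this is what produces quantifiers and exponentials. The first-order logic of 2-categories is developed by Shulman in [12]. Measuring size by local pullbacks of a fixed morphism is due to Joyal and Moerdijk [7]. Our classifier in prestacks adapts those of Hofmann and Streicher [5] and of Mesiti [9].

We do not prove that elementary 2-topoi are stable under fibrational slices or under reversal of 2-cells. Finite colimits other than coproducts and quotients of congruences need not exist (Example 5.3).

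### Outline of the paper

In Section 2, we recall images and stacks, and we state the axioms. In Section 3, we derive exactness and exponentials. In Section 4, we construct associated sheaves and their classifiers. In Section 5, we treat prestacks and characterize Grothendieck 2-topoi. Section 6 contains the counterexamples.

### Notations

Limits, colimits, adjoints and representability are meant in the bicategorical sense, and canonical invertible 2-cells are suppressed. We write $\mathcal K$ for a 2-category with finite limits. A *prestack* on $\mathcal K$ is a pseudofunctor $\mathcal K^{\mathrm{op}}\to\mathbf{Cat}$; we enlarge the universe when this requires it. We identify $\mathcal K$ with the representable prestacks. An *element* of a prestack $F$ at *stage* $V$ is a morphism $V\to F$.

Comma objects are written $f\downarrow g$, with an object standing for its identity, and $X^{\mathbf 2}=X\downarrow X$. The pullback of $E\to Z$ along $z\colon V\to Z$ is written $z^*E$ or $E|_V$.

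## 2. Preliminaries

In this section, we fix our terminology on images (2.1) and recall two theorems of Street on stacks (2.2). We then introduce relations, their classifiers and elementary 2-topoi (2.3).

### 2.1. Images

**Definition 2.1.** An *inclusion* is a representably fully faithful morphism. The equivalence classes of inclusions into $X$ form the poset $\operatorname{Sub}(X)$ of *subobjects*.

A family $(q_i\colon A_i\to B)$ is *jointly covering* if no proper subobject of $B$ contains all the $q_i$. A single jointly covering morphism is a *cover*. A set of objects is *generating* if the morphisms from its members jointly cover every object.

We say that $\mathcal K$ has *stable images* if every morphism factors as a cover followed by an inclusion, and covers are stable under pullback.

In $\mathbf{Cat}$, the covers are the essentially surjective functors. Inverters and equifiers are always inclusions. A morphism $p\colon E\to Z$ is representably faithful if and only if $E^{\mathbf 2}\to p\downarrow p$ is an inclusion. It is *discrete* if it is representably faithful and conservative.

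**Notation 2.2.** Let $E\to Z$ be discrete and let $z\colon V\to Z$. We write $E(z)$ for the set of isomorphism classes of liftings of $z$ to $E$. Given $\zeta\colon z\Rightarrow z'$, $e\in E(z)$ and $e'\in E(z')$, we write $e\to_\zeta e'$ if $\zeta$ lifts to a 2-cell $e\Rightarrow e'$. Such a lifting is unique. When $\zeta$ is an identity, this relation is equality.

The diagonal $E\to E\times_ZE$ is an inclusion, so two elements of $E(z)$ agree precisely over a subobject of $V$. By the Yoneda lemma, a morphism $E\to E'$ of discrete morphisms over $Z$ amounts to a family of functions $E(z)\to E'(z)$ natural in $z\in\mathcal K/Z$. Such a family automatically preserves the relations $\to_\zeta$.

### 2.2. Stacks

A *sieve* on $V$ is a replete full sub-prestack $G\subseteq V$. Topologies are given by covering sieves, with the usual axioms. A prestack $F$ is a *stack* if $\operatorname{Hom}(V,F)\to\operatorname{Hom}(G,F)$ is an equivalence for every covering sieve $G\subseteq V$.

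A morphism of prestacks $f\colon X\to F$ is a *local equivalence* if it is locally essentially surjective, locally full and locally faithful. Equivalently, $f$, the comparison $X^{\mathbf 2}\to f\downarrow f$ and the diagonal of this comparison are all locally essentially surjective.

**Theorem 2.3** (Street [15]). *For a topology on a small 2-category, the inclusion of stacks into prestacks has a left adjoint $\mathbf a$, which preserves finite limits. It inverts precisely the local equivalences.*

If $\mathcal K$ has stable images, the sieves that contain a cover form a topology. We call its stacks *stacks for covers*.

Congruences are usually defined as certain internal categories (see [15, 12], and [2] for the strict theory). Read representably, a *congruence* on $A$ is a pointwise essentially surjective morphism of prestacks $f\colon A\to F$ such that $f\downarrow f$ is representable. It is the *kernel* of $q\colon A\to B$ if $F$ is equivalent, under $A$, to the sieve generated by $q$.

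We call $\mathcal K$ *exact* if it has stable images, every congruence is the kernel of a cover, and representables are stacks for covers. The last condition says that every cover is the quotient of its kernel. A coproduct is *disjoint* if its injections are inclusions and the comma objects of distinct injections are initial. A *2-pretopos* is an exact 2-category with disjoint finite coproducts that are stable under pullback.

**Theorem 2.4** (Street [15], with the definitions as emended in [12]). *For a locally small 2-category, the following are equivalent:*

1. *it is a Grothendieck 2-topos, that is, equivalent to the stacks on a small 2-dimensional site;*
2. *it is exact, it has small coproducts that are disjoint and stable under pullback, and it has a small generating set.*

### 2.3. Relations and their classifiers

**Definition 2.5.** A *relation from $A$ to $Y$* is a discrete morphism $E\to A\times Y$ with the following property. For every $e\in E(a,y)$ and $\upsilon\colon y\Rightarrow y'$ there is an element $\upsilon_!e\in E(a,y')$, the *transport* of $e$, such that
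$$e\to_{(\alpha,\upsilon'\upsilon)}e''\quad\Longleftrightarrow\quad \upsilon_!e\to_{(\alpha,\upsilon')}e''$$
for all $\alpha$, $\upsilon'$ and $e''$. Relations and morphisms over $A\times Y$ form a category $\operatorname{Rel}(A,Y)$.

**Remark 2.6.** The transport $\upsilon_!e$ is the unique $e'$ with $e\to_{(1,\upsilon)}e'$. Hence it is functorial, natural in the stage, and preserved by maps of relations. Pullback and transport make $\operatorname{Rel}(A,-)$ a prestack.

Let $L\subseteq E^{\mathbf 2}$ consist of the arrows whose component in $A$ is invertible. A discrete morphism $E\to A\times Y$ is a relation if and only if the comparison
$$L\longrightarrow E\times_Y Y^{\mathbf 2}\tag{1}$$
is an equivalence. Indeed, the comparison is always faithful. Essential surjectivity provides the liftings, and fullness is the property in Definition 2.5. So being a relation is a finite limit condition, preserved by left exact functors and by pullback along morphisms $A'\times Y'\to A\times Y$.

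Every comma object is a relation, and relations from $1$ are the discrete opfibrations. A subobject of a relation that is closed under transport is a relation, which we call a *subrelation*. When images are stable, the image of a relation in $A\times Y$ is a relation. In $\mathbf{Cat}$, a relation is a functor from $Y$ to the category of discrete functors into $A$.

**Lemma 2.7.** *Let $x,x'\colon Y\to X$. Every map of relations $\varphi\colon X\downarrow x\to X\downarrow x'$ is composition with a unique 2-cell $x\Rightarrow x'$.*

*Proof.* For $\beta\colon a\Rightarrow x$ at any stage, we have $\beta\to_{(\beta,1)}1_x$. Since $\varphi$ preserves this relation, $\varphi(\beta)=\varphi(1_x)\circ\beta$. ∎

**Definition 2.8.** A *classifier on $A$* is an object $P$ with a relation $\mathcal E$ from $A$ to $P$ such that
$$\mathcal K(Y,P)\to\operatorname{Rel}(A,Y),\qquad p\mapsto p^*\mathcal E$$
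is fully faithful for every $Y$. The relations in the essential image are *classified* by $P$.

A classifier on $1$ is the bicategorical form of Weber's 2-classifier. By Lemma 2.7, if $P$ classifies the relation $X^{\mathbf 2}$, then the corresponding morphism $X\to P$ is an inclusion.

**Definition 2.9.** Let $\pi\colon U'\to U$ be discrete. A discrete morphism $E\to Z$ is *$\pi$-small* if there are a subobject $R\subseteq Z$, a cover $V\to R$ and a morphism $V\to U$ such that:

- (a) there is an inclusion $E|_V\to U'|_V$ over $V$;
- (b) $E$ is *$R$-separated*: for every $z$, two elements of $E(z)$ that agree over $z^*R$ are equal.

In particular, subobjects of pullbacks of $\pi$ are $\pi$-small. The freedom to take $R\ne Z$ allows fibres that consist of partial elements of fibres of $\pi$. We need it only in Proposition 4.4.

**Definition 2.10.** An *elementary 2-topos* is a 2-category with finite limits and stable images that satisfies the following axiom.

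> **(P)** For every object $A$ and every discrete morphism $\pi$, some classifier on $A$ classifies all $\pi$-small relations from $A$.

These are finitely many first-order conditions on objects, morphisms and 2-cells.

**Construction 2.11.** Let $H$ be a relation from $A$ to $Z$ in an elementary 2-topos. Choose a classifier $P$ on $A$ for the $H$-small relations, and let $\chi\colon Z\to P$ classify $H$. Put $Q(H)=P\downarrow\chi$, with its projection to $Z$.

Every subrelation $S\subseteq z^*H$ gives an element $(z,S)$ of $Q(H)$. A 2-cell $(z,S)\Rightarrow(z',S')$ is the same thing as a 2-cell $z\Rightarrow z'$ whose transport carries $S$ into $S'$.

## 3. Exactness from classifiers

In this section, we fix an elementary 2-topos $\mathcal K$ and derive its logic, its colimits and its exponentials. The key step is descent (Theorem 3.3).

**Proposition 3.1.** *For every $f\colon A\to B$, the map $f^*\colon\operatorname{Sub}(B)\to\operatorname{Sub}(A)$ has a right adjoint $\forall_f$. Every $\operatorname{Sub}(B)$ has finite joins. Jointly covering families, finite or not, are stable under pullback.*

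*Proof.* A relation that is a subobject of its base is $\mathrm{id}_1$-small. So a map between two such relations is a 2-cell into a classifier, and it becomes invertible precisely over the inverter of that 2-cell.

Let $(P,\mathcal E)$ be a classifier on $B$ for the $\mathrm{id}_1$-small relations, and let $I\subseteq B\times P$ be the image of $\mathcal E$. Every $S\in\operatorname{Sub}(B)$ is $p^*I$ for some $p\colon1\to P$.

Given $R\subseteq A$, let $P'\subseteq P$ be the subobject over which $f^*I\cap(R\times P)\to f^*I$ is invertible. Let $\forall_fR$ be the image of $I|_{P'}\to B$. Stability of images gives $f^*\forall_fR\le R$. If $f^*S\le R$, then the point $p$ corresponding to $S$ lies in $P'$, so $S\le\forall_fR$. Thus $\forall_f$ is right adjoint to $f^*$.

Given $R_1,\dots,R_n\subseteq B$ with $n\geq0$, let $P''\subseteq P$ be the subobject over which $I$ contains every $R_k\times P$. Apply $\forall$ along $B\times P''\to B$ to $I|_{P''}$. The result contains every $R_k$. It is contained in every upper bound $S$, because the point corresponding to $S$ lies in $P''$. So it is the join.

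Finally, a family is jointly covering when the join of its images is the whole object. This is stable under pullback, since images are stable and $f^*$ is a left adjoint. ∎

**Lemma 3.2.**

1. *Let $G$ be the sieve generated by a jointly covering family on $S$. If $n\colon S\to B$ is fully faithful on $G$, then $n$ is an inclusion.*
2. *Let $G$ be the sieve generated by a finite jointly covering family $(q_i)$ on $B$, and let $w\colon W\to B$. Every fully faithful morphism $s\colon G\to W$ over $B$ extends to a section of $w$.*

*Proof.* (1) This is a version for families of a lemma of Street (see [12]). Let $x,x'\colon V\to S$. The stages at which both lie in $G$ jointly cover $V$. Two 2-cells $x\Rightarrow x'$ with the same image under $n$ agree at those stages, so their equifier is $V$. Thus $n$ is faithful, and $S^{\mathbf 2}\to n\downarrow n$ is an inclusion. A 2-cell $nx\Rightarrow nx'$ is a morphism $V\to n\downarrow n$. The pullback of the inclusion along it contains those same stages, so it is $V$.

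(2) Let $S\subseteq W$ be the join of the images of the $sq_i$. These morphisms jointly cover $S$, and the sieve they generate is the essential image of $s$. By (1), $S\to B$ is an inclusion. It contains every $q_i$, so it is an equivalence. Its inverse extends $s$. ∎

**Theorem 3.3.** *Let $G$ be the sieve generated by a finite, possibly empty, jointly covering family $(q_i\colon A_i\to B)$. For every $X$, the restriction $\mathcal K(B,X)\to\operatorname{Hom}(G,X)$ is an equivalence. In particular, representables are stacks for covers.*

*Proof.* Restriction is faithful because equifiers are subobjects. For fullness, let $\alpha\colon h|_G\Rightarrow h'|_G$, and let $W\to B$ be the inserter of $h$ and $h'$. The morphism $G\to W$, $b\mapsto(b,\alpha_b)$, is fully faithful. By Lemma 3.2(2) it extends to a section, which is a 2-cell extending $\alpha$.

Now let $g\colon G\to X$. The graph of $g$ in $B\times X$ is not a full subobject, so we enlarge the codomain until it is. Consider the relations
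$$H_i=(q_i,gq_i)\downarrow(B\times X)$$
from $A_i$ to $B\times X$. Let $W$ be the fibre product of the $Q(H_i)$ over $B\times X$.

For an element $b$ of $G$, define
$$q_i\downarrow b\longrightarrow(b,gb)^*H_i,\qquad\beta\mapsto(\beta,g\beta).$$
This makes sense because $G$ is full in $B$. It is a section of a faithful morphism, hence an inclusion. Call the resulting subrelation $S_i(b)$. These subrelations are compatible with restriction, and transport along $(\beta,g\beta)$ carries $S_i(b)$ into $S_i(b')$. So we obtain a morphism
$$s\colon G\to W,\qquad s(b)=\big((b,gb),(S_i(b))_i\big).$$

A 2-cell $s(b)\Rightarrow s(b')$ is a pair $\beta\colon b\Rightarrow b'$, $\xi\colon gb\Rightarrow gb'$ that carries each $S_i(b)$ into $S_i(b')$. We may assume $b=q_ia$ for some $i$ and $a$. The pair sends $(1,1)\in S_i(b)$ to $(\beta,\xi)$, which forces $\xi=g\beta$. Thus $s$ is fully faithful. By Lemma 3.2(2) it extends to $B\to W$, and the composite with $W\to X$ extends $g$. ∎

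**Proposition 3.4.** *Let $A\in\mathcal K$ and let $f\colon A\to F$ be a morphism of prestacks such that $f\downarrow f$ is representable. Then the pointwise essential image $F_0$ of $f$ is the kernel of a cover $q\colon A\to B$. If $F$ is a stack for covers, then $f$ factors through $q$ by a fully faithful morphism $B\to F$.*

*Proof.* Put $A_1=f\downarrow f$, with projections $d_0,d_1$ to $A$. For $w\colon Y\to F_0$, the comma object $N(w)=f\downarrow w$ is a pullback of the relation $A_1$. Composition defines a map
$$\lambda_w\colon d_1^*N(w)\to d_0^*N(w)$$
of relations from $A_1$ to $Y$.

Let $(P,\mathcal E)$ be a classifier on $A$ for the $A_1$-small relations. Let $P'$ be a classifier on $A_1$ for the $\mathcal E$-small relations. Then $d_1^*\mathcal E$ and $d_0^*\mathcal E$ give two morphisms $P\to P'$; let $D$ be their inserter. An element of $D$ is a classified relation $E$ with a map $d_1^*E\to d_0^*E$. The 2-cells are the maps of relations that commute with this structure.

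The morphism $F_0\to D$, $w\mapsto(N(w),\lambda_w)$, is fully faithful. Indeed, let $w=fa$ and let $\varphi\colon N(w)\to N(w')$ commute with $\lambda$. Every $\beta\colon fa'\Rightarrow fa$ is an element of $A_1$, so $\varphi(\beta)=\varphi(1_w)\circ\beta$. Let $q\colon A\to B$ be the cover in the image factorization of $A\to D$. Then $F_0$ is the sieve generated by $q$.

If $F$ is a stack for covers, then $F_0\subseteq F$ extends to $B\to F$. On hom-presheaves this induces locally bijective maps between sheaves, so it is fully faithful. ∎

**Proposition 3.5.** *$\mathcal K$ has a strict initial object, and it has binary coproducts that are disjoint and stable under pullback.*

*Proof.* Let $0$ be the least subobject of $1$. The empty family jointly covers $0$, and hence any object with a morphism to $0$. All such objects are initial, by Theorem 3.3.

Given $X$ and $Y$, choose classifiers $P_X$ on $X$ and $P_Y$ on $Y$ for the $X^{\mathbf 2}$-small and the $Y^{\mathbf 2}$-small relations. They classify the empty relation. We obtain inclusions of $X$ and $Y$ in $P_X\times P_Y$, given by
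$$x\mapsto(X\downarrow x,\,0),\qquad y\mapsto(0,\,Y\downarrow y).$$
A 2-cell between these two elements, in either direction, sends an identity to an element of the empty relation. So both comma objects are initial.

Let $Z$ be the join of $X$ and $Y$, and let $G$ be the sieve on $Z$ that they generate. At a stage $V$ that is not initial, $G(V)=\mathcal K(V,X)\sqcup\mathcal K(V,Y)$. At an initial stage, every representable has a contractible value. So Theorem 3.3 gives
$$\mathcal K(Z,W)\simeq\operatorname{Hom}(G,W)\simeq\mathcal K(X,W)\times\mathcal K(Y,W).$$
We only used that $X$ and $Y$ are jointly covering subobjects with initial comma objects. These properties are stable under pullback. ∎

**Lemma 3.6.** *Any two discrete morphisms are pullbacks of a common discrete morphism. Hence any two relations from $A$ have a common classifier. For every map $u$ in $\operatorname{Rel}(A,Y)$, there is a subobject of $Y$ through which $y$ factors if and only if $y^*u$ is invertible.*

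*Proof.* Take the coproduct of the two morphisms. By Proposition 3.5, it pulls back to each of them. It is discrete because two elements related by a 2-cell decompose their stage in the same way, so that faithfulness and conservativity can be checked on each summand. The last assertion follows by classifying the domain and codomain of $u$ together and taking an inverter. ∎

We call this subobject the *invertibility locus* of $u$.

**Proposition 3.7.** *$\mathcal K$ is cartesian closed.*

*Proof.* Fix $A$ and $B$. A discrete morphism into $B\times A\times Y$ is a relation from $B$ to $A\times Y$ if and only if it has transport in $A$ and in $Y$ separately. So Lemma 2.7 gives fully faithful functors, pseudonatural in $Y$,
$$\mathcal K(A\times Y,B)\to\operatorname{Rel}(B,A\times Y)\subseteq\operatorname{Rel}(A\times B,Y),\qquad g\mapsto B\downarrow g.$$
The relations $B\downarrow g$ are pullbacks of $B^{\mathbf 2}$. Let $(P,\mathcal E)$ be a classifier on $A\times B$ for the $B^{\mathbf 2}$-small relations. It remains to cut out the relations $B\downarrow g$ by a subobject of $P$.

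Let $d_0,d_1\colon A^{\mathbf 2}\to A$ be the projections. Consider the subrelation $L\subseteq d_0^*\mathcal E\times d_1^*\mathcal E$, from $A^{\mathbf 2}\times B$ to $P$, given by
$$L(\alpha,b,p)=\{(e,e')\mid e\to_{(\alpha,1,1)}e'\}.$$
The projection $L\to d_0^*\mathcal E$ is the comparison (1) for transport in $A$. Let $P_1\subseteq P$ be its invertibility locus. Then $p\colon Y\to P$ factors through $P_1$ exactly when $p^*\mathcal E$ is a relation from $B$ to $A\times Y$.

Choose a classifier $P_B$ on $B$ for both $B^{\mathbf 2}$ and the relation $\mathcal E|_{P_1}$ from $B$ to $A\times P_1$. These give an inclusion $B\subseteq P_B$ and a morphism $\chi\colon A\times P_1\to P_B$. Apply $\forall$ along $A\times P_1\to P_1$ to $\chi^*B$. An element $p$ lies in the resulting subobject exactly when $p^*\mathcal E$ is of the form $B\downarrow g$. So this subobject is $B^A$. ∎

Recall from [9] that a 2-classifier $\Omega$ is *good* if its discrete opfibration is $\omega\downarrow\Omega$ for some $\omega\colon1\to\Omega$.

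**Theorem 3.8.** *Every elementary 2-topos is a cartesian closed 2-pretopos. It is Heyting, in the sense that pullback of subobjects has right adjoints. Every discrete opfibration in it is classified by a good 2-classifier.*

*Proof.* Only the last assertion is left. By Lemma 3.6, choose a classifier $(\Omega,\mathcal E)$ on $1$ for the given discrete opfibration and for $\mathrm{id}_1$. Let $\omega$ classify $\mathrm{id}_1$. The 2-cells $\omega\Rightarrow p$ correspond to the sections of $p^*\mathcal E$. Hence $\omega\downarrow\Omega\simeq\mathcal E$. ∎

## 4. Classifiers in sheaves

In this section, we prove the Lawvere–Tierney theorem for an elementary 2-topos $\mathcal K$. The associated stack always exists as a prestack on $\mathcal K$, and the point is to show that it is representable.

**Definition 4.1.** A *closure operator* $j$ is a family of monotone, inflationary and idempotent maps $\operatorname{Sub}(X)\to\operatorname{Sub}(X)$ that commute with pullback. A subobject $R\subseteq X$ is *dense* if $jR=X$, and *closed* if $jR=R$. An object $S$ is a *sheaf* if $\mathcal K(X,S)\to\mathcal K(R,S)$ is an equivalence for every dense $R\subseteq X$. The sheaves form a full sub-2-category $\mathcal K_j$.

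A *sub-2-topos* is a replete full sub-2-category whose inclusion has a left adjoint that preserves finite limits.

**Construction 4.2.** Morphisms with dense image are stable under pullback and composition. So the sieves that contain such a morphism form a topology $J$ on $\mathcal K$. By Theorem 3.3, an object is a $J$-stack if and only if it is a sheaf. In the rest of this section, "local" and $\mathbf a$ refer to $J$.

For a morphism of prestacks $X\to Z$, put
$$X^\#=\mathbf aX\times_{\mathbf aZ}Z.$$
By Theorem 2.3, $X\to X^\#$ is a local equivalence and $X^\#\to Z$ is right orthogonal to local equivalences. These two properties determine the factorization, and it is stable under pullback along morphisms into $Z$. We call $X\to Z$ a *relative sheaf* if $X\simeq X^\#$. The relative sheaves are exactly the pullbacks of morphisms between $J$-stacks.

For a subobject $R\subseteq Z$ in $\mathcal K$, we have
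$$R^\#=jR.\tag{2}$$
Indeed, $R^\#$ is a full sub-prestack of $Z$ whose elements are locally in $R$, so it is contained in $jR$. The converse holds by orthogonality, since $R\to jR$ is a local equivalence.

**Lemma 4.3.** *A prestack that is a retract of a representable is representable.*

*Proof.* Let $i\colon F\to C$, $r\colon C\to F$ and $\varepsilon\colon ri\cong1$, with $C\in\mathcal K$. Put $t=ir$ and $\mu=i\varepsilon r\colon tt\cong t$. The pairs $(c,\varphi\colon tc\cong c)$ with $t\varphi=\mu_c$ form an object of $\mathcal K$, built from an iso-inserter and an equifier.

The morphism $x\mapsto(ix,i\varepsilon_x)$ from $F$ to this object is faithful, since $i$ is. It is full, since an arrow $\gamma\colon ix\to ix'$ of pairs equals $i(\varepsilon_{x'}\circ r\gamma\circ\varepsilon_x^{-1})$. It is essentially surjective, since $\varphi$ is an isomorphism from the image of $rc$ to $(c,\varphi)$. ∎

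**Proposition 4.4.** *Let $p\colon X\to Z$ be a morphism in $\mathcal K$. Then $X^\#$ is representable if* (I) *$p$ is faithful, or if* (II) *$Z=1$.*

*Proof.* The two cases have the same proof, except that (I) uses equation (2) and (II) uses (I).

Write $F=X^\#$ and $f\colon X\to F$. Notice that $F$ is a stack for covers. For $w\colon Y\to F$ over $z\colon Y\to Z$, put $N(w)=f\downarrow w$. The morphism $N(w)\to p\downarrow z$ is a relative sheaf, being a pullback of $(\mathbf aX)^{\mathbf 2}\to\mathbf ap\downarrow\mathbf ap$.

*Step 1: we may assume that $f$ is fully faithful.* The comparison $X^{\mathbf 2}\to f\downarrow f$ is a local equivalence, because $\mathbf a$ inverts $f$ and preserves comma objects. So $f\downarrow f=(X^{\mathbf 2})^\#$ over $p\downarrow p$. The morphism $X^{\mathbf 2}\to p\downarrow p$ is an inclusion in case (I) and is faithful in case (II). Thus $f\downarrow f$ is representable.

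By Proposition 3.4, $f$ factors through a fully faithful morphism $X'\to F$ with $X'\in\mathcal K$. This is a local equivalence, so $F=(X')^\#$. In case (I), $X'\to Z$ is faithful because $F\to Z$ is. We replace $X$ by $X'$.

*Step 2: every $N(w)$ is representable.* The element $w$ lifts to $X$ along some morphism with dense image $R\subseteq Y$. Since $f$ is fully faithful and $X$ and $F$ are stacks for covers, $w|_R\cong fx$ for some $x\colon R\to X$.

So $N(w)|_R=X\downarrow x$ is representable, and its inclusion in $N(w)$ is a local equivalence. Hence $N(w)=(X\downarrow x)^\#$ over $p\downarrow z$. The composite
$$X\downarrow x\to(p\downarrow z)|_R\subseteq p\downarrow z$$
is again an inclusion in case (I) and faithful in case (II). So $N(w)$ is representable. It is a relation from $X$ to $Y$.

*Step 3: $F$ maps to a representable.* In case (I), $N(w)$ is a subrelation of $z^*H$, where $H=p\downarrow Z$. Put $Q=Q(H)$.

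In case (II), $F$ is a $J$-stack and $R$ is dense, so $N(w)$ is $(X\times R)$-separated. Over $X\times R$ it is a pullback of $X^{\mathbf 2}$. Therefore $N(w)$ is $X^{\mathbf 2}$-small, whatever $Y$ and $w$ are. Let $Q$ be a classifier on $X$ for the $X^{\mathbf 2}$-small relations.

In both cases, $w\mapsto N(w)$ defines a morphism $i\colon F\to Q$ over $Z$. By Lemma 2.7, the composite $if\colon X\to Q$ is an inclusion.

*Step 4: $F$ is a retract of a representable.* Let $C\subseteq Q$ be the closure of $X$. Every element of $F$ is locally in $X$, so $i$ factors through $C$. The inclusion $X\subseteq C$ is a local equivalence, so $f$ extends to $r\colon C\to F$ over $Z$.

Both $ri$ and $1_F$ extend $f$ over $Z$ along the local equivalence $f$. By orthogonality, $ri\cong1_F$. We conclude by Lemma 4.3. ∎

**Theorem 4.5.** *Let $\mathcal K$ be an elementary 2-topos. The assignment $j\mapsto\mathcal K_j$ is a bijection between closure operators and sub-2-topoi of $\mathcal K$. Every sub-2-topos is an elementary 2-topos.*

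*Proof.* By Proposition 4.4(II), $\mathbf a$ restricts to a left adjoint $\mathcal K\to\mathcal K_j$, and it preserves finite limits. So $\mathcal K_j$ is a sub-2-topos. It determines $j$, by equation (2).

Conversely, take a sub-2-topos with reflector $\ell$ and unit $\eta$. For $R\subseteq X$, put $jR=\eta_X^*(\ell R)$. Left exactness shows that $j$ is a closure operator with $\ell(jR)\simeq\ell R$. Its dense subobjects are therefore the inclusions inverted by $\ell$, and the objects $\ell X$ are sheaves.

A morphism inverted by $\ell$ has dense image, since $\ell$ sends that image to an inclusion with a section. This applies to $\eta_X$, to $X^{\mathbf 2}\to\eta_X\downarrow\eta_X$ and to the diagonal of the latter. So $\eta_X$ is a local equivalence. When $X$ is a sheaf, it is a local equivalence between $J$-stacks, hence an equivalence. Thus the given sub-2-topos is $\mathcal K_j$.

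We now check the axioms for $\mathcal K_j$. Finite limits are computed in $\mathcal K$, so discrete morphisms and relations have the same meaning there. The subobjects of a sheaf in $\mathcal K_j$ are its closed subobjects. Hence images are the closures of the images in $\mathcal K$, and covers are the morphisms with dense image. These are stable under pullback.

Fix a sheaf $A$ and a discrete morphism $\pi$ between sheaves. A morphism $E\to Z$ that is $\pi$-small in $\mathcal K_j$ is also $\pi$-small in $\mathcal K$. Indeed, take $R$ and $V$ as in Definition 2.9, and let $R'\subseteq R$ be the image of $V$ in $\mathcal K$. Condition (a) holds for $R'$. For (b), suppose that two elements of $E(z)$ agree over $z^*R'$. Apply $\mathbf a$ and use $\mathbf aR'\simeq R$: their extensions to the associated sheaf of the stage agree over the pullback of $R$. So they are equal.

Let $(P,\mathcal E)$ be a classifier on $A$ in $\mathcal K$ for the $\pi$-small relations. By Proposition 4.4(I) and Remark 2.6, $\mathcal E^\#\to A\times P$ is a relation in $\mathcal K$. Let $P_0\subseteq P$ be the invertibility locus of $\mathcal E\to\mathcal E^\#$, and put $\mathcal E_0=\mathcal E|_{P_0}$. Then $\mathcal E_0$ is a relative sheaf, and $P_0$ classifies every $\pi$-small relation of $\mathcal K_j$.

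Consider $P_j=\mathbf aP_0$ with the relation $\mathcal E_j=\mathbf a\mathcal E_0$. The pullback of $\mathcal E_j$ to $P_0$ is $\mathcal E_0$, so every $\pi$-small relation of $\mathcal K_j$ is a pullback of $\mathcal E_j$. It remains to see that $P_j$ is a classifier.

Let $E,E'$ be relations from $A$ to $V$, with $E'$ a relative sheaf. Then the maps $E|_{V'}\to E'|_{V'}$ form a $J$-sheaf of sets on $\mathcal K/V$. Indeed, for a covering sieve $G\subseteq V'$, the inclusion $E|_G\to E|_{V'}$ is a local equivalence, and $E'$ is orthogonal to it.

In particular, the hom-presheaves of $P_0$ are $J$-sheaves, so the local equivalence $P_0\to P_j$ is fully faithful. Now let $p,p'\colon V\to P_j$. The comparison from 2-cells $p\Rightarrow p'$ to maps $p^*\mathcal E_j\to p'^*\mathcal E_j$ is a morphism of $J$-sheaves on $\mathcal K/V$. It is bijective at the stages where both $p$ and $p'$ lie in $P_0$. These stages form a covering sieve, so the comparison is bijective. ∎

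## 5. Classifiers in prestacks and stacks

In this section, we construct classifiers in prestacks on a small 2-category $\mathcal C$. Theorem 4.5 then passes them to stacks, for every topology. Finite limits and images of prestacks are computed pointwise, so only axiom (P) needs an argument.

**Construction 5.1.** Let $A,Y\colon\mathcal C^{\mathrm{op}}\to\mathbf{Cat}$ be strict 2-functors and let $\kappa$ be a cardinal. A *$\kappa$-family* from $A$ to $Y$ consists of the following data, for $c\in\mathcal C$, $a\in A(c)$ and $y\in Y(c)$:

- subsets $E(a,y)\subseteq\kappa$, with functions $\upsilon_!\colon E(a,y)\to E(a,y')$ functorial in $\upsilon\colon y\to y'$;
- binary relations $E(\alpha,y)\subseteq E(a,y)\times E(a',y)$, for $\alpha\colon a\to a'$;
- functions $f^*\colon E(a,y)\to E(f^*a,f^*y)$, functorial in $f\colon d\to c$ and commuting with the $\upsilon_!$.

These are subject to three conditions.

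1. $E(1,y)$ is equality, $E(\alpha',y)\circ E(\alpha,y)\subseteq E(\alpha'\alpha,y)$, and $E(\alpha,y)$ is the graph of a function when $\alpha$ is invertible.
2. The functions $\upsilon_!$ and $f^*$ preserve the binary relations.
3. For a 2-cell $\theta\colon f\Rightarrow g$, with components $\theta_a$ and $\theta_y$, we have $\big((\theta_y)_!f^*e,\ g^*e\big)\in E(\theta_a,g^*y)$.

The families of functions that preserve this structure are the morphisms of a small category $\operatorname{Fam}_\kappa(A,Y)$. It is strictly 2-functorial in $Y$, with modifications acting by transport.

A family has a total prestack. Its objects are the triples $(a,y,e)$, and its arrows $(a,y,e)\to(a',y',e')$ are the pairs $(\alpha,\upsilon)$ with $(\upsilon_!e,e')\in E(\alpha,y')$. Condition 3 provides the action of the 2-cells of $\mathcal C$. This prestack is a relation from $A$ to $Y$.

Conversely, a relation whose components have fibres of size at most $\kappa$ yields a family, by Notation 2.2 and Definition 2.5. It is equivalent to the total prestack of that family. All the coherence conditions for this equivalence hold because the projections to $A\times Y$ are faithful. Thus
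$$\operatorname{Fam}_\kappa(A,Y)\simeq\operatorname{Rel}_\kappa(A,Y),$$
where the right hand side consists of the relations with fibres of size at most $\kappa$.

**Theorem 5.2.** *The prestacks on a small 2-category $\mathcal C$ form an elementary 2-topos.*

*Proof.* We use the coherence theorem for prestacks (see Lack [8]). Every prestack is equivalent to a strict 2-functor $Y$ such that, for every strict $P$, the inclusion $[\mathcal C^{\mathrm{op}},\mathbf{Cat}](Y,P)\to\operatorname{Hom}(Y,P)$ is an equivalence. In particular, we may take $A$ strict.

Define a strict 2-functor by
$$P(c)=\operatorname{Fam}_\kappa\big(A,\mathcal C(-,c)\big).$$
For strict $Y$, restricting a family along the morphisms $y\colon\mathcal C(-,c)\to Y$ gives a functor
$$\operatorname{Fam}_\kappa(A,Y)\to[\mathcal C^{\mathrm{op}},\mathbf{Cat}](Y,P).$$
It is an isomorphism. Its inverse sends $\chi$ to the family $E(a,y)=\chi(y)(a,1_c)$, with the binary relations of $\chi(y)$ and with transport $\chi(\upsilon)$. The restrictions are those of $\chi(y)$, using
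$$\chi(y)(f^*a,f)=\chi(f^*y)(f^*a,1_d).$$
Finally, 2-naturality of $\chi$ says that $\chi(\theta_y)$ is the transport of $\chi(y)$ along $\theta$. This gives condition 3 and shows that the two constructions are inverse.

Let $\mathcal E$ be the relation that corresponds to $1_P$. By the coherence theorem, pulling back $\mathcal E$ gives $\operatorname{Hom}(Y,P)\simeq\operatorname{Rel}_\kappa(A,Y)$ for every prestack $Y$.

It remains to choose $\kappa$, given a discrete morphism $\pi$. Let $\lambda\geq2$ bound the fibres of the components of $\pi$. Let $\mu$ be the number of 1-cells of $\mathcal C$, and put $\kappa=\lambda^\mu$. Suppose that $E\to Z$ is $\pi$-small, with subobject $R$. Covers are pointwise essentially surjective, so $|E(z)|\le\lambda$ for $z\in R(c)$. For an arbitrary $z\in Z(c)$, separatedness says that
$$E(z)\longrightarrow\prod_{f\colon d\to c,\ f^*z\in R(d)}E(f^*z)$$
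is injective. So $|E(z)|\le\kappa$, and $P$ classifies all $\pi$-small relations. ∎

**Example 5.3.** Take $\mathcal C=1$. If $A$ and $\pi$ are finite, then so are $\kappa$ and $P$. Hence finite categories form an elementary 2-topos. It has no coinserter of two copies of the identity of $1$, since no finite category carries a universal endomorphism.

**Theorem 5.4.** *A locally small 2-category is a Grothendieck 2-topos if and only if it is an elementary 2-topos with small coproducts and a small generating set.*

*Proof.* A Grothendieck 2-topos is a sub-2-topos of prestacks, by Theorem 2.3. So it is elementary, by Theorems 5.2 and 4.5. It has coproducts and generators by Theorem 2.4.

Conversely, by Theorems 3.8 and 2.4, it suffices to show that small coproducts in an elementary 2-topos are disjoint and stable under pullback. Let $X=\coprod_kX_k$, with injections $\iota_k$, and fix an index $i$.

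Embed $X_i$ in a classifier $P$ for the $X_i^{\mathbf 2}$-small relations. This inclusion extends to $X\to P$, by using the empty relation on the other summands. So $\iota_i$ is faithful, and $X_i^{\mathbf 2}$ is a subrelation of $\iota_i^*H$, where $H=\iota_i\downarrow X$.

Define $X_k\to Q(H)$ over $X$ by this subrelation for $k=i$, and by the empty subrelation for $k\ne i$. These morphisms induce a section of $Q(H)\to X$. Therefore every 2-cell $u\colon\iota_ix\Rightarrow\iota_kx'$ carries the subrelation attached to $x$ into the one attached to $x'$. Apply this to $1_x$. If $k=i$, we find that $u$ comes from $X_i$. If $k\neq i$, we find that the stage is initial. Thus the coproduct is disjoint.

The $\iota_k$ are jointly covering, since an inclusion that contains all of them has a section. Given $Y\to X$, the pullbacks $Y_k$ of the $X_k$ jointly cover $Y$, by Proposition 3.1. So $n\colon\coprod_kY_k\to Y$ is a cover.

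Both in $\coprod_kY_k$ and in $Y$, the $Y_k$ are subobjects with initial mixed comma objects. Hence $n$ is fully faithful on the sieve that they generate. By Lemma 3.2(1), $n$ is an inclusion, and so it is an equivalence. ∎

**Remark 5.5.** By Theorems 5.4 and 3.8, every discrete opfibration of stacks is classified by a good 2-classifier. This holds for pseudofunctorial stacks on any small 2-dimensional site, subcanonical or not. It is a bicategorical statement, whereas the theorem of Mesiti [9] is a strict one for subcanonical ordinary sites.

## 6. What 2-classifiers do not detect

In this section, we show that the case $A=1$ of axiom (P) is not enough, even together with its dual and with exponentials. A single 2-topos of prestacks provides both counterexamples.

**Theorem 6.1.** *There are a 2-category $\mathcal K$ of prestacks and full sub-2-categories $\mathcal S\subseteq\mathcal Q\subsetneq\mathcal K$ with the following properties.*

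1. *$\mathcal S$ is a sub-2-topos. For every cardinal $\kappa\geq1$, it contains the classifier in $\mathcal K$ of the discrete opfibrations with fibres of size at most $\kappa$, and likewise for discrete fibrations. Its closure operator fixes every subobject that is a discrete opfibration or fibration.*
2. *$\mathcal Q$ is cartesian closed and has small limits, small coproducts, stable images and a small generating set. Every discrete opfibration in $\mathcal Q$ is classified by a good 2-classifier, and dually for discrete fibrations. But $\mathcal Q$ is not exact.*

*Proof.* Let $\mathcal C$ be the full sub-2-category of $\mathbf{Cat}$ on $\mathbf 1$ and $\mathbf 2$, and let $\mathcal K$ consist of the prestacks on $\mathcal C$. A prestack $X$ has functors $s,t\colon X_1\to X_0$ with a common section $i$. It also has natural transformations $is\Rightarrow1\Rightarrow it$, which exhibit $t\dashv i\dashv s$.

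The left exact functor $X\mapsto X_0$ has a fully faithful right adjoint $\nabla$, with $(\nabla D)_0=D$ and $(\nabla D)_1=D^{\mathbf 2}$. Let $\mathcal S$ be the essential image of $\nabla$.

(1) Let $E\to X$ be a discrete opfibration, and let $x\in X_1$. The function
$$E_1(x)\to E_0(sx),\qquad e\mapsto se$$
is bijective. Its inverse sends $e'$ to the transport of $ie'$ along $isx\to x$. One composite is the identity because $ise\to e$ lies over $isx\to x$. The other is the identity because $s$ inverts $isx\to x$. Since $E_0^{\mathbf 2}\simeq E_0\times_{X_0}X_0^{\mathbf 2}$, it follows that
$$E\simeq\nabla E_0\times_{\nabla X_0}X.$$
In particular, a subobject that is a discrete opfibration is closed.

It also follows that $E\mapsto E_0$ is an equivalence between the discrete opfibrations over $X$ and those over $X_0$, and that it preserves bounds on fibres. Let $\mathbf{Set}_\kappa$ be a small category of the sets of size at most $\kappa$. Then $\nabla(\mathbf{Set}_\kappa)$ is the required classifier in $\mathcal K$, and it is good. For discrete fibrations, use $x\to itx$ and $\nabla(\mathbf{Set}_\kappa^{\mathrm{op}})$.

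(2) Let $\mathcal Q$ consist of the $X$ such that $X\to\nabla X_0$ is faithful. Equivalently, $X$ has a faithful morphism into some object of $\mathcal S$. Then $\mathcal Q$ is closed under limits and coproducts, and it contains the domain of any faithful morphism into one of its objects. So its images and discrete (op)fibrations are those of $\mathcal K$, and the classifiers of (1) serve for it too.

The representables have posets as values, so they lie in $\mathcal Q$ and generate it. For $X\in\mathcal Q$, the morphism $X^A\to(\nabla X_0)^A\simeq\nabla(X_0^{A_0})$ is faithful. So $\mathcal Q$ is cartesian closed.

Finally, define $Z$ by $Z_0=\mathbf 1$ and $Z_1$ the category of pointed sets with at most two elements, with $i$ picking the zero object. The two-element pointed set has two endomorphisms, so $Z\notin\mathcal Q$.

Choose a cover $f\colon A\to Z$ with $A$ a coproduct of representables. The morphism $f\downarrow f\to A\times A$ is faithful, so the kernel of $f$ is a congruence in $\mathcal Q$. If it were the kernel of a morphism $A\to B$ in $\mathcal Q$, the image of that morphism would be equivalent to $Z$. This is impossible, since $\mathcal Q$ is closed under subobjects. ∎

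**Remark 6.2.** In dimension 1, a subtopos is determined by the operator that it induces on the subobject classifier. In Theorem 6.1, the distinct sub-2-topoi $\mathcal S$ and $\mathcal K$ both induce the identity on the classifiers of discrete opfibrations and fibrations. This is why Theorem 4.5 uses closure operators on all subobjects.
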